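# Periodic solutions of a multilayered fluid–structure system by the Fredholm alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Mîndrilă and Roy proved that a Navier–Stokes fluid, coupled across a moving interface to a damped plate and a thick viscoelastic layer, has a unique small strong periodic solution under small periodic forcing. We give a short proof. On time-periodic functions the linearized system is, after one row operation, a compact perturbation of a triangular system. It therefore has Fredholm index zero, and the energy identity makes it invertible. No result about a coupled system is quoted. The proof also covers the endpoint exponents $\frac1p+\frac3{2q}=\frac32$.

## 1. Introduction

### 1.1. The problem

Let $\omega\subset\mathbb R^2$ be a bounded $C^4$ domain and $\Gamma_0=\omega\times\{0\}$. Let $\Omega_f,\Omega_s\subset\mathbb R^3$ be disjoint bounded domains, of class $C^3$ and $C^2$ respectively, whose boundaries contain $\Gamma_0$. Put $\Gamma_f=\partial\Omega_f\setminus\overline{\Gamma_0}$ and $\Gamma_s=\partial\Omega_s\setminus\overline{\Gamma_0}$. The fluid lies below the plate: for some $\alpha>0$,
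$$\Omega_f\cap\big(\omega\times(-\alpha,\alpha)\big)=\omega\times(-\alpha,0).$$

Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ near $0$ and to $0$ outside $(-\alpha,\alpha)$. Write $y=(y',y_3)$. For a plate displacement $\eta(t,y')$, extended by zero outside $\omega$, set
$$\theta=\psi(y_3)\,\eta(t,y'),\qquad X(t,y)=y+\theta e_3,\qquad N=(-\nabla\eta,1).$$
The moving domain is $\Omega_f(t)=X(t,\Omega_f)$, and the interface $\Gamma_\eta(t)=X(t,\Gamma_0)$ is the graph of $\eta(t)$.

Let $\gamma$ be the trace on $\Gamma_0$. Let $\bar g$ be the mean of $g$ over $\omega$, and put $Pg=g-\bar g$. Fix $T,\delta,\mu>0$ and $\lambda>-\mu$, and define
$$S(w)=\mu(\nabla w+\nabla w^\top)+\lambda(\operatorname{div}w)I,\qquad Lw=\operatorname{div}S(w)=\mu\Delta w+(\mu+\lambda)\nabla\operatorname{div}w,$$
$$B\eta=\eta_{tt}+P\Delta^2\eta-\Delta\eta_t .$$

The unknowns are the fluid velocity $u^F$, the pressure $\pi^F$, the plate displacement $\eta$, and the displacement $d$ of the thick layer. All are $T$-periodic. Throughout we write
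$$u=u^F\circ X,\qquad \pi=\pi^F\circ X,\qquad w=d+\delta d_t,\qquad \sigma=\nabla u^F+(\nabla u^F)^\top-\pi^FI .$$
The system of [1] is
$$
\begin{aligned}
u^F_t+(u^F\cdot\nabla)u^F&=\operatorname{div}\sigma+f\circ X^{-1},\qquad \operatorname{div}u^F=0&&\text{in }\Omega_f(t),\\
B\eta&=P\big(-\gamma(\sigma\circ X)N\cdot e_3+\gamma S(w)e_3\cdot e_3+g\big)&&\text{in }\omega,\\
d_{tt}&=Lw+h&&\text{in }\Omega_s .
\end{aligned}\tag{1}
$$
The plate is clamped, $\bar\eta=0$, and
$$u=\eta_te_3\ \text{ and }\ d=\eta e_3\ \text{ on }\Gamma_0,\qquad u=0\ \text{ on }\Gamma_f,\qquad d=0\ \text{ on }\Gamma_s.\tag{2}$$

### 1.2. The theorem

Let $1<p,q<\infty$ and $\mathbb T=\mathbb R/T\mathbb Z$. We abbreviate $L^p(\mathbb T;Y)$ to $L^pY$, and similarly for $W^{k,p}$. Scalar and vector spaces share the same notation, and a subscript $m$ means zero spatial mean. Put
$$\mathbb L(O)=L^pL^q(O),\qquad \mathbb W(O)=W^{1,p}L^q(O)\cap L^pW^{2,q}(O),$$
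$$\mathbb H=W^{2,p}L^q(\omega)\cap W^{1,p}W^{2,q}_0(\omega)\cap L^pW^{4,q}(\omega).$$
Let $\mathbb W_0(O)$ be the subspace of $\mathbb W(O)$ with zero boundary values. If $\eta\in\mathbb H$, then $\eta,\nabla\eta,\nabla^2\eta,\eta_t\in\mathbb W(\omega)$.

Let $\mathbb E$ be the Banach space of all $U=(u,\pi,\eta,d)$ that satisfy (2) and
$$u\in\mathbb W(\Omega_f),\qquad \pi\in L^pW^{1,q}_m(\Omega_f),\qquad \eta\in\mathbb H_m,\qquad d,\,d_t\in\mathbb W(\Omega_s).$$
A *strong periodic solution* is a $U\in\mathbb E$ for which each $X(t,\cdot)$ is a $C^1$ diffeomorphism and (1) holds almost everywhere.

**Theorem 1.** *Suppose that*
$$\frac1p+\frac3{2q}\le\frac32.\tag{3}$$
*There are $R_1,c>0$ with the following property. If $0<R\le R_1$ and*
$$\|f\|_{\mathbb L(\Omega_f)}+\|g\|_{\mathbb L(\omega)}+\|h\|_{\mathbb L(\Omega_s)}\le cR,$$
*then there is exactly one strong periodic solution with $\|U\|_{\mathbb E}\le R$. It satisfies $\Gamma_\eta(t)\cap\Gamma_f=\emptyset$ for all $t$, and, on the respective reference domains,*
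$$u,\ \eta_t,\ d_t,\ w\in C(\mathbb T;B^{2-2/p}_{qp}),\qquad \eta\in C(\mathbb T;B^{4-2/p}_{qp}),\qquad d\in C(\mathbb T;W^{2,q}).\tag{4}$$

Section 5 checks that this contains the main theorem of [1] as stated there.

### 1.3. Earlier work and what is new

The multilayered model goes back to Muha and Čanić [11]. Mîndrilă and Roy [10] constructed periodic weak solutions for such a model. For a single thin structure, periodic strong solutions were obtained by Casanova [4] and by Celik and Kyed [5]. Maity and Takahashi [9] developed the $L^p$–$L^q$ theory of the fluid–plate initial value problem.

Theorem 1 with strict inequality in (3) is due to Brandt, Mîndrilă and Roy [1, Theorem 3.2], and theirs is the only proof I know. It uses:

- the $\mathcal R$-sectoriality and spectral theory of the coupled fluid–plate operator from [9];
- a bounded $H^\infty$-calculus for the thick layer;
- a similarity transform and $\mathcal R$-sectorial perturbation theory for a $5\times5$ operator matrix;
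- an analysis of the point spectrum and the essential spectrum of that matrix;
- the Arendt–Bu theorem [2].

**The contribution of this paper is a proof that needs none of these steps.** We never construct a semigroup for the coupled system. We work directly with periodic functions, where the coupling forces other than the added mass are compact. The only maximal regularity results we quote concern the three uncoupled equations with homogeneous boundary conditions. The earlier proof needs these as well.

There are three by-products.

1. Equality is allowed in (3).
2. Both $d$ and $d_t$ belong to $L^pW^{2,q}$. In [1] this is stated only for $d+\delta d_t$.
3. The change of variables needs only two spatial derivatives of $X$, whereas the Piola transform in [1] involves three. This matters because the second derivatives of the zero extension of $\eta$ generally jump across $\partial\omega$.

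Several ingredients are borrowed, and are proved below in the form needed. The added mass operator is used in [13, 9, 1]. The variable $d+\delta d_t$ appears in [1], following [3]. Estimating a Stokes lifting by duality is the classical transposition method; see [12]. The Fredholm alternative is itself a classical tool for periodic parabolic problems.

### 1.4. Quoted results

The following hold for all $1<p,q<\infty$.

**(Q1) Helmholtz decomposition** [14]. Let $L^q_\sigma(\Omega_f)$ be the closure of the solenoidal test fields. It contains every solenoidal field in $W^{1,q}_0$. Each $\phi\in L^q(\Omega_f)$ is uniquely $\mathbb P\phi+\nabla\varphi$ with $\mathbb P\phi\in L^q_\sigma$ and $\varphi\in W^{1,q}_m$, and both parts depend boundedly on $\phi$.

**(Q2) Stationary Stokes problem** (Cattabriga; see [15, Ch. I, Proposition 2.3]). Let $\phi\in L^q(\Omega_f)$, $\rho\in W^{1,q}(\Omega_f)$ and $b\in W^{2-1/q,q}(\partial\Omega_f)$, with $\int_{\Omega_f}\rho=\int_{\partial\Omega_f}b\cdot n$. Then
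$$-\Delta v+\nabla r=\phi,\qquad \operatorname{div}v=\rho,\qquad v|_{\partial\Omega_f}=b$$
has a unique solution $(v,r)\in W^{2,q}\times W^{1,q}_m$, which depends boundedly on the data.

**(Q3) Uncoupled maximal regularity.** Each operator $A$ in the table, with domain $Y_1$, generates an analytic semigroup on $Y_0$. For $\tau<\infty$ and $\phi\in L^p(0,\tau;Y_0)$, the solution of $v_t-Av=\phi$, $v(0)=0$ lies in $W^{1,p}(0,\tau;Y_0)\cap L^p(0,\tau;Y_1)$.

| $A$ | $Y_0$ | $Y_1$ | Source |
|---|---|---|---|
| $\mathbb P\Delta$ | $L^q_\sigma(\Omega_f)$ | $W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$ | [8] |
| $\delta L$ | $L^q(\Omega_s)$ | $W^{2,q}\cap W^{1,q}_0$ | [6, Theorem 8.2], [16, Ch. 6] |
| $(\eta,\xi)\mapsto(\xi,\Delta\xi-\Delta^2\eta)$ | $W^{2,q}_0(\omega)\times L^q(\omega)$ | $(W^{4,q}\cap W^{2,q}_0)\times W^{2,q}_0$ | [7, Theorem 5.1] |

The second row is the Dirichlet problem for a strongly elliptic system.

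We also use textbook embedding, trace and convolution inequalities, the Aubin–Lions lemma, and two standard facts about Fredholm operators. "Index zero" always means "Fredholm of index zero".

**(F1)** Compact perturbations preserve index zero. An operator of index zero is invertible if it is injective or has dense range.

**(F2)** Suppose a bounded operator maps a closed subspace into a closed subspace. Consider the operator, its restriction to these subspaces, and the induced operator between the quotients. If two of the three have index zero, so does the third.

## 2. Four lemmas

In Sections 2 and 3, $p,q\in(1,\infty)$ are arbitrary.

We first note that on periodic functions $1+\delta\partial_t$ has the inverse
$$w\mapsto\delta^{-1}\int_0^\infty e^{-\tau/\delta}\,w(\cdot-\tau)\,d\tau,$$
which is bounded on $\mathbb W(\Omega_s)$. Since $d_t=(w-d)/\delta$, it follows that
$$d\mapsto w\ \text{ is an isomorphism from }\{d:\ d,d_t\in\mathbb W(\Omega_s)\}\text{ onto }\mathbb W(\Omega_s).\tag{5}$$
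This map and its inverse preserve zero boundary values.

**Lemma 2 (compactness).** *Let $O$ be $\omega$, $\Omega_f$ or $\Omega_s$. If $K:W^{2,q}(O)\to Y$ is compact, then so is $K:\mathbb W(O)\to L^pY$.*

*Proof.* For each $\varepsilon>0$ we have Ehrling's inequality
$$\|Kv\|_Y\le\varepsilon\|v\|_{W^{2,q}}+C_\varepsilon\|v\|_{L^q}.$$
Otherwise there would be unit vectors $v_n\in W^{2,q}$ with $v_n\to0$ in $L^q$ and $\|Kv_n\|>\varepsilon$. They would converge weakly to $0$ in $W^{2,q}$, contradicting compactness.

By Aubin–Lions, a bounded sequence in $\mathbb W(O)$ has a subsequence that converges in $\mathbb L(O)$. By the inequality, its image under $K$ is Cauchy in $L^pY$. ∎

**Lemma 3 (the uncoupled problems).** *The following operators have index zero:*

(a) $(v,\pi)\mapsto v_t-\Delta v+\nabla\pi$, *from* $\{v\in\mathbb W_0(\Omega_f):\operatorname{div}v=0\}\times L^pW^{1,q}_m$ *to* $\mathbb L(\Omega_f)$;

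(b) $\delta^{-1}\partial_t-L:\mathbb W_0(\Omega_s)\to\mathbb L(\Omega_s)$;

(c) $B:\mathbb H_m\to\mathbb L_m(\omega)$.

*Proof.* Let $A$ be as in (Q3). Choose $k$ so large that $A_k=A-k$ satisfies $\|e^{TA_k}\|<1$. For periodic $\phi\in L^pY_0$, the mild solutions of $v_t-A_kv=\phi$ are $v=v_0+e^{tA_k}x$, where $v_0$ is the solution with $v_0(0)=0$. Exactly one is periodic, namely the one with $x=(I-e^{TA_k})^{-1}v_0(T)$.

By (Q3), applied to $e^{kt}v_0$, and by analyticity, this $v$ has maximal regularity on $(T/2,2T)$, hence on $\mathbb T$. Thus
$$\partial_t+k-A:\ W^{1,p}Y_0\cap L^pY_1\to L^pY_0$$
is invertible. In the first two cases the term $kv$ is compact by Lemma 2. This proves (b), and also (a), where (Q1) supplies the pressure.

For the plate, taking right-hand sides $(0,g)$ shows that
$$(\partial_t+k)^2+\Delta^2-\Delta(\partial_t+k):\ \mathbb H\to\mathbb L(\omega)$$
is invertible. It differs from $\tilde B\eta:=B\eta-\bar\eta$ by
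$$2k\eta_t+k^2\eta-k\Delta\eta+\overline{\Delta^2\eta}+\bar\eta .$$
This is compact by Lemma 2, applied to $\eta_t,\eta,\Delta\eta\in\mathbb W(\omega)$. So $\tilde B$ has index zero.

The mean of $\tilde B\eta$ is $\bar\eta_{tt}-\bar\eta$. Hence $\tilde B$ restricts to $B:\mathbb H_m\to\mathbb L_m(\omega)$, and it induces the isomorphism $\partial_t^2-1:W^{2,p}(\mathbb T)\to L^p(\mathbb T)$ on the quotients. Now (F2) gives (c). ∎

Next we lift the boundary data. By the uniform interior ball condition for $\Omega_s$, there is $\alpha'\in(0,\alpha]$ with $\omega\times(0,\alpha')\subset\Omega_s$. Choose $\chi\in C_c^\infty(-\alpha',\alpha')$ with $\chi(0)=1$. For $\xi\in W^{2,q}_0(\omega)$, the field
$$E\xi=\chi(y_3)\,\xi(y')\,e_3\in W^{2,q}(\mathbb R^3)$$
equals $\xi e_3$ on $\Gamma_0$ and vanishes on $\Gamma_f\cup\Gamma_s$. This lifting suffices for the thick layer.

For the fluid, suppose also that $\bar\xi=0$, and let $z\in W^{1,q}_0(\Omega_f)$ be a vector field with $\operatorname{div}z\in W^{1,q}$. Define $D(\xi,z)\in W^{2,q}(\Omega_f)$ to be the velocity in (Q2) with $\phi=0$, $\rho=\operatorname{div}z$ and $b=E\xi|_{\partial\Omega_f}$. Write $D\xi=D(\xi,0)$.

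**Lemma 4 (lifting).** $\|D(\xi,z)\|_{L^q}\le C(\|\xi\|_{L^q}+\|z\|_{L^q})$.

*Proof.* Let $V=D(\xi,z)$ and $\phi\in L^{q'}(\Omega_f)$, where $q'=q/(q-1)$. Let $(v,r)$ solve (Q2) with force $\phi$, $\rho=0$ and $b=0$. Testing the equation for $V$ with $v$ gives $\int\nabla V:\nabla v=0$. Therefore
$$\int_{\Omega_f}V\cdot\phi=\int_{\Omega_f}V\cdot(-\Delta v+\nabla r)=\int_\omega\xi\,\gamma(r-\partial_3v_3)+\int_{\Omega_f}z\cdot\nabla r .$$
By (Q2) and the trace theorem, the right side is bounded by $C(\|\xi\|_{L^q}+\|z\|_{L^q})\|\phi\|_{L^{q'}}$. ∎

So $D$ extends by density to a bounded map $L^q_m(\omega)\times L^q(\Omega_f)\to L^q(\Omega_f)$. Put
$$\mathbb D=\{z\in W^{1,p}L^q(\Omega_f)\cap L^pW^{1,q}_0(\Omega_f):\ \operatorname{div}z\in L^pW^{1,q}\},$$
with its natural norm. Then $(\eta,z)\mapsto D(\eta_t,z)$ is bounded from $\mathbb H_m\times\mathbb D$ to $\mathbb W(\Omega_f)$. Indeed, (Q2) controls the spatial derivatives, and Lemma 4 controls the time derivative $D(\eta_{tt},z_t)$.

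Finally, for $\phi=\mathbb P\phi+\nabla\varphi$ as in (Q1), define
$$Q\phi=P\gamma\varphi .$$
The operator $Q:L^q(\Omega_f)\to L^q_m(\omega)$ is compact, because the trace $W^{1,q}(\Omega_f)\to L^q(\omega)$ is compact.

**Lemma 5 (added mass).** *The operator $M=I+QD$ is invertible on $L^q_m(\omega)$.*

*Proof.* Since $QD$ is compact, $M$ has index zero. Its versions for different $q$ agree on common domains, by uniqueness in (Q1) and (Q2) and by density.

Let $\xi\in C_c^\infty(\omega)$ have mean zero, and let $\nabla\varphi$ be the gradient part of $D\xi$. Then
$$\int_\omega\xi\,QD\xi=\int_{\partial\Omega_f}\varphi\,D\xi\cdot n=\int_{\Omega_f}\nabla\varphi\cdot D\xi=\int_{\Omega_f}|\nabla\varphi|^2\ge0 .$$
So $M$ is coercive, hence invertible, on $L^2_m$. For $q>2$ it is therefore injective. For $q<2$ its range contains the dense subspace $L^2_m$. Apply (F1). ∎

## 3. The linear problem

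For $U\in\mathbb E$, the first two components of $u$ and of $w$ vanish on $\Gamma_0$. Hence
$$\gamma\operatorname{div}u=\gamma\partial_3u_3,\qquad \gamma\operatorname{div}w=\gamma\partial_3w_3,\qquad \gamma S(w)e_3\cdot e_3=\kappa\,\gamma\partial_3w_3,\tag{6}$$
where $\kappa=2\mu+\lambda$.

Let $\mathbb F=\mathbb L(\Omega_f)\times\mathbb L_m(\omega)\times\mathbb L(\Omega_s)$. Define the bounded operator $\mathcal A:\mathbb E\to\mathbb F$ by
$$\mathcal AU=\big(u_t-\Delta u+\nabla\pi,\ \ B\eta-P\gamma\pi-\kappa P\gamma\partial_3w_3,\ \ d_{tt}-Lw\big).$$
Let $\mathbb E_\sigma=\{U\in\mathbb E:\operatorname{div}u=0\}$.

**Proposition 6.** *For all $p,q\in(1,\infty)$, the operator $\mathcal A:\mathbb E_\sigma\to\mathbb F$ is invertible.*

*Proof.* **Step 1: a row operation.** Let $U\in\mathbb E_\sigma$ and $(f,g,h)=\mathcal AU$. The field $u-D\eta_t$ is solenoidal and vanishes on $\partial\Omega_f$, so $Qu=QD\eta_t$. Applying $Q$ to the fluid equation therefore gives
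$$Qf=QD\eta_{tt}-Q\Delta u+P\gamma\pi .$$
Add this to the plate equation. The pressure cancels. Substituting $\eta_{tt}=B\eta-P\Delta(\Delta\eta-\eta_t)$, we get
$$g+Qf=MB\eta-\Big[\,QDP\Delta(\Delta\eta-\eta_t)+Q\Delta u+\kappa P\gamma\partial_3w_3\,\Big].$$
The operators $QDP\Delta$, $Q\Delta$ and $P\gamma\partial_3$ are compact from $W^{2,q}$ to $L^q_m(\omega)$. They act on $\Delta\eta-\eta_t$, $u$ and $w_3$, whose $\mathbb W$-norms are at most $C\|U\|_{\mathbb E}$. By Lemma 2, the bracket is a compact operator of $U$. Likewise, in
$$h=(\delta^{-1}\partial_t-L)w-\delta^{-1}d_t$$
the last term is compact, because $d_t\in\mathbb W(\Omega_s)$.

By Lemma 5, $(f,g,h)\mapsto(f,M^{-1}(g+Qf),h)$ is an automorphism of $\mathbb F$. We have shown that its composition with $\mathcal A$ is a compact perturbation of
$$\mathcal A_0U=\big(u_t-\Delta u+\nabla\pi,\ \ B\eta,\ \ (\delta^{-1}\partial_t-L)w\big).$$

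**Step 2: index zero.** The operator $\mathcal A_0$ maps the subspace $\{\eta=0\}$ of $\mathbb E_\sigma$ into the subspace $\{g=0\}$ of $\mathbb F$. By (5), this restriction is the direct sum of the operators (a) and (b) of Lemma 3.

The map $U\mapsto\eta$ from $\mathbb E_\sigma$ to $\mathbb H_m$ is onto, with right inverse $\eta\mapsto(D\eta_t,0,\eta,E\eta)$. So the operator induced by $\mathcal A_0$ on the quotients is the operator (c). By (F2), $\mathcal A_0$ has index zero. By (F1), so does $\mathcal A$.

**Step 3: injectivity for $p,q\ge2$.** Put
$$\mathfrak a(w,\phi)=\int_{\Omega_s}\mu\nabla w:\nabla\phi+(\mu+\lambda)\operatorname{div}w\operatorname{div}\phi ,$$
so that $\mathfrak a(\phi,\phi)\ge\mu\|\nabla\phi\|_{L^2}^2$. The outer normal on $\Gamma_0$ is $e_3$ for $\Omega_f$ and $-e_3$ for $\Omega_s$. Green's formula and (6) give
$$\int_{\Omega_f}(-\Delta u+\nabla\pi)\cdot u=\|\nabla u\|_{L^2}^2+\int_\omega\eta_t\,\gamma\pi,\qquad -\int_{\Omega_s}Lw\cdot\phi=\mathfrak a(w,\phi)+\kappa\int_\omega\zeta\,\gamma\partial_3w_3,$$
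where $(\phi,\zeta)$ is either $(d_t,\eta_t)$ or $(d,\eta)$.

Suppose $\mathcal AU=0$. Test the three equations with $u$, $\eta_t$, $d_t$ and add. Since $\eta_t$ has mean zero, the interface terms cancel. With $L^2$ norms,
$$\frac12\frac{d}{dt}\Big(\|u\|^2+\|\eta_t\|^2+\|\Delta\eta\|^2+\|d_t\|^2+\mathfrak a(d,d)\Big)+\|\nabla u\|^2+\|\nabla\eta_t\|^2+\delta\,\mathfrak a(d_t,d_t)=0 .$$
Integrating over a period and using the boundary conditions, we find $\eta_t=0$, $u=0$ and $d_t=0$. Then $\nabla\pi=0$, so $\pi=0$. Testing the last two equations with $\eta$ and $d$ now gives $\|\Delta\eta\|^2+\mathfrak a(d,d)=0$. Hence $U=0$, and $\mathcal A$ is invertible for $p,q\ge2$.

**Step 4: all exponents.** By Step 3, the range of $\mathcal A$ contains the space $\mathbb F$ with exponents $\max(p,2)$ and $\max(q,2)$. That space is dense in $\mathbb F$. By Step 2 and (F1), $\mathcal A$ is invertible. ∎

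A nonzero divergence is removed by subtracting $(D(0,z),0,0,0)\in\mathbb E$. Thus, for $(f,g,h)\in\mathbb F$ and $z\in\mathbb D$, the problem
$$\mathcal AU=(f,g,h),\qquad \operatorname{div}u=\operatorname{div}z$$
has a unique solution $U=\mathcal S(f,g,h,z)\in\mathbb E$, and $\mathcal S:\mathbb F\times\mathbb D\to\mathbb E$ is bounded and linear.

## 4. The nonlinear problem

From now on we assume (3).

**Lemma 7 (embeddings).** *For $O=\Omega_f$ or $O=\omega$,*
$$\mathbb W(O)\hookrightarrow L^{3p}L^{3q}(O)\cap L^{3p/2}W^{1,3q/2}(O).$$
*Moreover, $\mathbb H\hookrightarrow C(\mathbb T;C^1(\overline\omega))$.*

*Proof.* Extend $v\in\mathbb W(O)$ in space to $\mathbb R^n$, where $n=\dim O\le3$, and put $\phi=v_t-\Delta v+v$. Then $v(t)=\int_0^\infty e^{-\tau}e^{\tau\Delta}\phi(t-\tau)\,d\tau$. For $j\in\{0,1\}$ and $s\ge q$, the heat kernel bounds give
$$\|\nabla^jv(t)\|_{L^s}\le C\int_0^\infty e^{-\tau}\tau^{-\beta}\|\phi(t-\tau)\|_{L^q}\,d\tau,\qquad \beta=\frac j2+\frac n2\Big(\frac1q-\frac1s\Big).$$
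Let $p<r\le\infty$. By Young's inequality, this convolution maps $L^p(\mathbb T)$ to $L^r(\mathbb T)$ if $\beta<1-\frac1p+\frac1r$. By the Hardy–Littlewood–Sobolev inequality, equality is allowed when $r<\infty$.

For both $(j,r,s)=(0,3p,3q)$ and $(j,r,s)=(1,\frac{3p}2,\frac{3q}2)$, the condition reads $\frac1p+\frac n{2q}\le\frac32$. This proves the first claim.

For the second, (3) gives $\frac1p+\frac1q-1<\min(\frac12,\frac1q)$. Choose a finite $s>\max(2,q)$ with $\frac1s>\frac1p+\frac1q-1$. Apply the case $n=2$, $j=0$, $r=\infty$ to $\eta$, $\nabla\eta$ and $\nabla^2\eta$. This gives $\mathbb H\hookrightarrow L^\infty W^{2,s}(\omega)$. Continuity in time follows by mollifying in $t$, and $W^{2,s}(\omega)\hookrightarrow C^1(\overline\omega)$. ∎

### 4.1. The change of variables

By Lemma 7 and the clamped condition, $\theta(t,\cdot)\in C^1(\mathbb R^3)$. Choose $R_0\le1$ so that $\|U\|_{\mathbb E}\le R_0$ implies $|\nabla\theta|\le\frac12$, and consider only such $U$.

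The map $X(t,\cdot)$ is the identity outside the cylinder $\omega\times(-\alpha,\alpha)$. It is an increasing bijection of each vertical segment of that cylinder, with Jacobian $J=1+\partial_3\theta\ge\frac12$. So it is a $C^1$ diffeomorphism. Also $\Gamma_\eta(t)$ lies in the cylinder, which does not meet $\Gamma_f$.

Put $a=\nabla\theta/J$. Under composition with $X$,
$$\nabla\ \text{ becomes }\ \nabla^\eta:=\nabla-a\,\partial_3,\qquad \partial_t\ \text{ becomes }\ \partial_t-J^{-1}\theta_t\,\partial_3 .$$

These rules are valid at our regularity. For almost every $t$ we have $\eta(t)\in W^{4,q}(\omega)\subset C^2(\overline\omega)$, so $X(t,\cdot)$ is a $C^{1,1}$ diffeomorphism and preserves $W^{2,q}$. For the time derivative, note that $\theta,J\in W^{1,p}L^\infty$. If $\phi^F$ is a test function on the moving domain and $\phi=\phi^F\circ X$, then $J\,(\phi^F_t\circ X)=\partial_t(J\phi)-\partial_3(\theta_t\phi)$. Integrating this by parts against $u$ gives the stated rule for $u^F_t$.

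*Momentum.* Since $\operatorname{div}\sigma=\Delta u^F-\nabla\pi^F$ for solenoidal $u^F$, the momentum equation becomes $u_t-\Delta u+\nabla\pi=f+F(U)$, where
$$
\begin{aligned}
F(U)={}&J^{-1}\theta_t\,\partial_3u-(u\cdot\nabla^\eta)u+a\,\partial_3\pi\\
&-2(a\cdot\nabla)\partial_3u+|a|^2\partial_3^2u-(\operatorname{div}a-a\cdot\partial_3a)\,\partial_3u .
\end{aligned}
$$

*Incompressibility.* Define
$$Z(U)=\big(-u_1\partial_3\theta,\ -u_2\partial_3\theta,\ u_1\partial_1\theta+u_2\partial_2\theta\big).$$
This field vanishes on $\partial\Omega_f$, because $u_1$ and $u_2$ do. In its divergence the second derivatives of $\theta$ cancel:
$$\operatorname{div}Z=\nabla\theta\cdot\partial_3u-\partial_3\theta\,\operatorname{div}u=\operatorname{div}u-J\,\nabla^\eta\!\cdot u.\tag{7}$$
Thus $\operatorname{div}u^F=0$ is equivalent to $\operatorname{div}u=\operatorname{div}Z(U)$.

*The force on the plate.* On $\Gamma_0$ we have $\nabla^\eta=(\partial_1,\partial_2,0)+N\partial_3$ and $u=\eta_te_3$. Incompressibility therefore gives $N\cdot\partial_3u=0$ there, that is, $\partial_3u_3=\nabla\eta\cdot\partial_3u'$ with $u'=(u_1,u_2)$. Hence, on $\Gamma_0$,
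$$-(\sigma\circ X)N\cdot e_3=\pi-N\cdot\nabla^\eta u_3-N\cdot\partial_3u=\pi+G(U),$$
where
$$G(U)=\nabla\eta\cdot\big(\nabla\eta_t-(1+|\nabla\eta|^2)\,\gamma\partial_3u'\big).$$

Together with (6), these computations show that $U$ with $\|U\|_{\mathbb E}\le R_0$ is a strong periodic solution if and only if
$$\mathcal AU=\big(f+F(U),\ Pg+PG(U),\ h\big),\qquad \operatorname{div}u=\operatorname{div}Z(U).\tag{8}$$

### 4.2. The nonlinear estimate

By Lemma 7, each quantity below is a bounded linear function of $U\in\mathbb E$ with values in the indicated space over $\mathbb T\times\Omega_f$. Extension by zero causes no difficulty, since $\eta$ and $\eta_t$ take values in $W^{2,q}_0(\omega)$ and at most two spatial derivatives of $\theta$ occur.

| Row | Space | Quantities |
|---|---|---|
| 1 | $L^\infty$ | $\nabla\theta$ |
| 2 | $L^pL^q$ | $u,\ \nabla u,\ \nabla^2u,\ u_t,\ \nabla\pi$ |
| 3 | $L^{3p}L^{3q}$ | $u,\ \theta_t,\ \nabla^2\theta$ |
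| 4 | $L^{3p/2}L^{3q/2}$ | $u,\ \nabla u,\ \nabla\theta_t$ |

Every component of $F$, $Z$, $Z_t$, $\nabla Z$ and, by (7), $\nabla\operatorname{div}Z$ is a finite sum of terms
$$m(\nabla\theta)\,\ell_1(U)\,\ell_2(U).$$
Here $m$ is smooth on the closed ball of radius $\frac12$, and $\ell_1,\ell_2$ are components taken either from rows 1 and 2 or from rows 3 and 4. In both cases Hölder's inequality gives
$$\|\ell_1(U)\,\ell_2(\tilde U)\|_{\mathbb L(\Omega_f)}\le C\|U\|_{\mathbb E}\|\tilde U\|_{\mathbb E}.$$
The factor $m(\nabla\theta)$ is a bounded Lipschitz function of $U$ with values in $L^\infty$. The term $G$ has the same structure on $\omega$, with $\nabla\eta\in L^\infty$ and $\nabla\eta_t,\gamma\partial_3u'\in\mathbb L(\omega)$.

Consequently $\mathcal N(U)=(F(U),PG(U),0,Z(U))$ lies in $\mathbb F\times\mathbb D$, and $\mathcal N(0)=0$. Changing one factor at a time gives
$$\|\mathcal N(U)-\mathcal N(\tilde U)\|_{\mathbb F\times\mathbb D}\le C_0R\,\|U-\tilde U\|_{\mathbb E}\qquad\text{for }\|U\|_{\mathbb E},\|\tilde U\|_{\mathbb E}\le R\le R_0.\tag{9}$$

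### 4.3. Proof of Theorem 1

Problem (8) is the fixed point equation
$$U=\Phi(U):=\mathcal S(f,Pg,h,0)+\mathcal S\mathcal N(U).$$
Choose $R_1\le R_0$ with $C_0\|\mathcal S\|R_1\le\frac12$. Choose $c\in(0,1]$ so that data of norm at most $cR$ give $\|\Phi(0)\|_{\mathbb E}\le R/2$.

For $R\le R_1$, estimate (9) shows that $\Phi$ is a $\frac12$-contraction of the closed ball of radius $R$ in $\mathbb E$ into itself. It has exactly one fixed point there. The absence of contact was shown in Section 4.1.

Finally, (4) follows from $d\in W^{1,p}W^{2,q}$ and the standard embedding
$$W^{1,p}Y_0\cap L^pY_1\hookrightarrow C\big(\mathbb T;(Y_0,Y_1)_{1-1/p,p}\big),$$
applied with $(Y_0,Y_1)=(L^q,W^{2,q})$ and $(W^{2,q},W^{4,q})$. ∎

## 5. Comparison with the statement in [1]

The formulation in [1] differs from ours in three conventions.

*The thick layer.* In [1] one requires $d\in W^{1,p}W^{1,q}$, $d_t\in W^{1,p}L^q\cap L^pW^{1,q}$ and $w\in L^pW^{2,q}$. These conditions give $w\in\mathbb W(\Omega_s)$. By (5), for periodic functions they define the same space as ours, with an equivalent norm.

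*The pressure.* As here, the spaces on $\Omega_f(t)$ are defined in [1] by composition with $X$. The pressure there has mean zero on the moving domain. Changing the normalization adds a function of $t$, which does not affect (1). Since $\frac12\le J\le\frac32$, under either normalization $\|\pi\|_{W^{1,q}}$ is uniformly comparable to $\|\nabla\pi\|_{L^q}$.

*The force.* In [1] the transported force is written $f\circ X_\eta$. Since $f$ is defined on $\Omega_f$, we have read this as $f\circ X^{-1}$. One may instead use the Piola transport $(J^{-1}\nabla X\,f)\circ X^{-1}$, which matches the transformed system in [1]. Then $F$ gains the term $(J^{-1}\nabla X-I)f$. This vanishes at $U=0$ and has Lipschitz constant at most $C\|f\|_{\mathbb L}\le CR$, so the contraction argument is unchanged.

Thus, for small solutions, the norm $\|\cdot\|_*$ of [1] satisfies $K^{-1}\|U\|_{\mathbb E}\le\|U\|_*\le K\|U\|_{\mathbb E}$ for some $K\ge1$. Let $R<R_1/K$, and let the data have norm less than $\varepsilon(R)=cR/K$. Theorem 1 with radius $R/K$ gives a solution with $\|U\|_*\le R$. Theorem 1 with radius $R_1$ shows that it is the only one in that ball. The continuity statements of [1] follow from (4). This proves [1, Theorem 3.2] in full.
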